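\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sH}{\mathscr H}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\Gmax}{G^{\mathrm{max}}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\one}{\mathbf 1}
\newcommand{\two}{\mathbf 2}
\newcommand{\bn}{\mathbf n}
\newcommand{\bq}{\mathbf q}
\newcommand{\bv}{\mathbf v}
\newcommand{\Y}{\mathbf Y}
\newcommand{\bT}{\boldsymbol\Theta}
\newcommand{\br}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\hess}{hess}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}{Property}
\newtheorem{ax}{Axiom}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Orbifold Landau--Ginzburg Mirror Symmetry]{A Short Proof of Landau--Ginzburg Mirror Symmetry for Orbifolded Frobenius Algebras}
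\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Francis, Jarvis, Johnson and Suggs which identifies the FJRW ring of a pair $(W,G)$ with the orbifold Milnor ring of $(W\tr,G\tr)$. The theorem covers, among other cases, all sums of loops and Fermats with all admissible groups. The proof works directly from the construction and axioms of FJRW theory. It uses no earlier mirror theorem and no monomial basis of a Milnor ring.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
An invertible polynomial $W$ with an admissible symmetry group $G$ has a transpose $(W\tr,G\tr)$ \cite{BH,BHe,Kr}. Mirror symmetry predicts that two Frobenius algebras built from these pairs agree. One is the ring $\sA_{W,G}$ of Fan--Jarvis--Ruan--Witten (FJRW) theory \cite{FJR,FJRv}. The other is the orbifold Milnor ring $\sB_{W\tr,G\tr}$ of Intriligator--Vafa, Kaufmann and Krawitz \cite{IV,Ka,Kr}.

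Krawitz \cite{Kr} matched the underlying vector spaces. He also matched the algebras when $G$ is maximal and all weights are less than $1/2$. Francis, Jarvis, Johnson and Suggs \cite{FJJS} then treated smaller groups under the following hypothesis. The \emph{atoms} of $W$ are its loop, chain and Fermat summands.

\begin{property}\label{P}
If the $h$-sector of $\sA_{W,G}$ is non-zero, then in each atom of $W$ the element $h$ fixes every variable or no variable. The same holds for the non-zero sectors of $\sB_{W\tr,G\tr}$ and the atoms of $W\tr$.
\end{property}

In \cite{FJJS} this is required for some decomposition of $W$ into invertible summands. That is equivalent, since the condition passes to the finest decomposition. It holds for every admissible $G$ if $W$ is a sum of loops and Fermats.

\begin{theorem}[\cite{FJJS}]\label{main}
Let $W$ be a non-degenerate invertible polynomial and $G$ an admissible group. If $(W,G)$ has Property~\ref{P}, then $\sA_{W,G}$ and $\sB_{W\tr,G\tr}$ are isomorphic Frobenius algebras.
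\end{theorem}

\begin{remark}\label{conventions}
We keep the conventions of \cite{FJJS}. Pairings and correlators are symmetric, and parity signs such as those of \cite{BTW} are not inserted. One normalization must be made explicit. If $W=X_1^2+\dots+X_N^2$, the unit has square length $1$ in the A-model and $2^{-N}$ for the residue pairing of the B-model. In this case only, the B-model pairing has to be multiplied by $2^N$, and the theorem is to be read in that way.
\end{remark}

Later work has reached all genera for the maximal group \cite{HLSW,HPSV}, and has gone beyond Frobenius algebras for smaller groups in special families \cite{Ba,HL}. (The papers \cite{HPSV,HL} use the matrix factorization A-model.) We know of no proof of Theorem~\ref{main} other than the original one. That proof starts from Krawitz's two theorems and from Kreuzer's normal forms for monomials and symmetries \cite{Kre}. It defines the mirror map through auxiliary splittings of $(W,G)$, and then checks products case by case.

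\subsection{The proof}
We compare three-point functions in place of products. There are three steps.
\begin{enumerate}
\item For an atom, one integer vector $\bn$ records both the line bundle degrees of a narrow correlator and the exponent of the mirror monomial. A single inequality lists the possible $\bn$, for all three types of atom at once, and both models give $\prod_{n_j=0}(-a_j)$.
\item The invariant part of the identity sector of an atom has dimension at most two. On this space the mirror map is found by comparing Gram matrices.
\item The three sectors of a non-zero correlator, together with the maximal groups of some of the atoms, generate a \emph{product} group. The correlator therefore factors into atomic correlators and pairings.
\end{enumerate}
Krawitz's theorems are not used. In particular, chain variables of weight $1/2$, which his algebra theorem excludes, need no separate treatment.

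Several ideas are borrowed. The monomials attached to narrow sectors are those of Kreuzer and Krawitz. The grading by both groups is in \cite{Kr,EGT}, and our dimension count follows the method of Ebeling and Gusein-Zade \cite{EG}. Four-point classes of index zero are used to reach broad products in \cite{FJR,KP,Ac,Kr}. Inequalities like that of Lemma~\ref{residue} occur in \cite{HLSW} and in the appendix of \cite{FJJS}. The idea of changing to a product group is due to \cite{FJJS}.

\section{Review of the Constructions}

\subsection{Invertible polynomials}
Write $|\bv|$ for the sum of the entries of a vector, and put $\one=(1,\dots,1)\tr$ and $\two=2\cdot\one$. By \cite{KS}, a non-degenerate invertible polynomial is a sum, in disjoint sets of variables, of atoms. An atom and its transpose have the form
\begin{equation}\label{atom}
W=\sum_{j=1}^N X_j^{a_j}X_{j+1},\qquad W\tr=\sum_{j=1}^N Y_{j-1}Y_j^{a_j}.
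\end{equation}
As in \cite{FJJS}, all $a_j\ge2$. For a \emph{loop}, $N\geq 2$ and indices are read modulo $N$. For a \emph{chain}, $X_{N+1}=Y_0=1$, and the $(N+1)$st entry of any vector is taken to be $0$. A Fermat is a chain with $N=1$.

Let $A$ be the matrix whose rows are the exponent vectors of $W$. For an atom, $(A\bv)_j=a_jv_j+v_{j+1}$. The weights of $W$ are $\bq=A^{-1}\one$, and $0<q_j\le 1/2$. The columns of $A$ are the exponent vectors of $W\tr$, so
\begin{equation}\label{degree}
\deg \Y^{A\bv}=|\bv|.
\end{equation}
Taking $\bv=\bq$ shows that $W$ and $W\tr$ have the same central charge $\hat c=N-2|\bq|$.

The maximal groups of diagonal symmetries are
\[
\Gmax_W=A^{-1}\ZZ^N/\ZZ^N,\qquad \Gmax_{W\tr}=(A\tr)^{-1}\ZZ^N/\ZZ^N,
\]
where $h$ multiplies the $j$th variable by $\exp(2\pi\sqrt{-1}\,h_j)$. They are dual to each other under
\[
\chi(g,h)=\exp(2\pi\sqrt{-1}\,g\tr\! Ah).
\]
A subgroup $G\le\Gmax_W$ is \emph{admissible} if it contains $J=[\bq]$. Its transpose $G\tr$ is its annihilator under $\chi$.

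Let $\bT(h)\in[0,1)^N$ represent $h$, and let $F(h)=\{j:h_j=0\}$ index the fixed variables. We call $h$ \emph{narrow} if $F(h)=\emptyset$. For example, $J$ is narrow.

\subsection{Sectors and pairings}
Let $F$ index the variables fixed by some set of symmetries. The restriction $W_F$ of $W$ to these variables has an isolated singularity. Its Milnor ring $\sQ_{W_F}$ carries the residue functional $\tau$, which vanishes below the top degree and satisfies $\tau(\hess W_F)=\dim\sQ_{W_F}$. The top degree of $\sQ_W$ is $\hat c$. The \emph{unprojected $h$-sector} is
\[
\sH_h(W)=\sQ_{W_{F(h)}}\cdot\bigwedge_{j\in F(h)}dX_j .
\]
We omit the volume form from the notation, but $\Gmax_W$ acts on it too. For narrow $h$ the sector is $\CC$, with trivial action, and we write $e_h$ for its element $1$.

The formula $\br{m,m'}=\tau(mm')$ pairs $\sH_h(W)$ perfectly with $\sH_{-h}(W)$, and all other pairs of sectors are declared orthogonal. This pairing is $\Gmax_W$-invariant, because the Hessian transforms by $\det^{-2}$. Sectors and pairings are the tensor products of those of the atoms.

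\subsection{The A-model}
The FJRW ring is $\sA_{W,G}=\bigoplus_{h\in G}\sH_h(W)^G$. It is a commutative Frobenius algebra, and $\br{\alpha\star\beta,\gamma}$ is the genus-zero correlator $\br{\alpha,\beta,\gamma}$. We use the following consequences of \cite[Theorems 4.1.8 and 4.2.2]{FJR}; see also \cite[\S2.1]{Kr}.

\begin{ax}[Unit, sectors and degrees]\label{ax:basic}
The unit is $e_J$. The product of the sectors $h$ and $h'$ lies in the sector $h+h'-J$. The algebra is graded, with the $h$-sector in degree $\frac12\#F(h)+|\bT(h)-\bq|$. Two elements pair to zero unless their degrees add up to $\hat c$.
\end{ax}

\begin{ax}[Invariance]\label{ax:inv}
Correlators are invariant under $\Gmax_W$.
\end{ax}

\begin{ax}[Sums]\label{ax:sum}
For admissible pairs in disjoint variables, the correlators of $(W_1+W_2,G_1\times G_2)$ are the products of those of $(W_1,G_1)$ and $(W_2,G_2)$.
\end{ax}

\begin{ax}[Index zero]\label{ax:index}
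Let $h^1,\dots,h^k$ be narrow, with $k=3$ or $4$, and put
\begin{equation}\label{n}
\bn=\sum_{s=1}^k\bT(h^s)-(k-2)\bq .
\end{equation}
Suppose $\bn\in\ZZ^N$ and $|\bn|=N$. Let $L_j\cong\mathscr O(-n_j)$ be the line bundles on $\mathbb P^1$ underlying a $W$-structure with these markings. Then $\br{e_{h^1}\star\dots\star e_{h^k},e_J}$ is the topological degree of the Witten map
\[
\bigoplus_jH^0(L_j)\longrightarrow\bigoplus_jH^1(L_j),\qquad x\longmapsto\bigl(\overline{\partial_jW(x)}\bigr)_j .
\]
Here $\partial_jW(x)\in H^0(K\otimes L_j^{-1})=H^1(L_j)^*$, and the conjugate of this space is identified with $H^1(L_j)$ by a Hermitian metric. The degree is $1$ if source and target are zero.
\end{ax}

For $k=4$ this combines the Euler class axiom with the composition law, as in \cite[Axioms 5 and 6]{Kr}.

\subsection{The B-model}
The orbifold Milnor ring is $\sB_{W\tr,G\tr}=\bigoplus_{g\in G\tr}\sH_g(W\tr)^{G\tr}$. For $\beta^s\in\sH_{g^s}(W\tr)$, let $F=F(g^1)\cap F(g^2)\cap F(g^3)$ and put
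\begin{equation}\label{B}
\br{\beta^1,\beta^2,\beta^3}=
\begin{cases}
\tau\bigl(\beta^1|_F\,\beta^2|_F\,\beta^3|_F\bigr)&\text{if }\sum_s g^s=0\text{ and }\bigcup_sF(g^s)=\{1,\dots,N\},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Here $|_F$ sets the variables outside $F$ to zero, and $\tau$ is the residue of $(W\tr)_F$. The product is determined by $\br{\beta^1\star\beta^2,\beta^3}=\br{\beta^1,\beta^2,\beta^3}$. This is the product of \cite[\S2.3]{FJJS}, where one restricts two factors to $F$, multiplies, and applies the adjoint of the third restriction map.

Formula \eqref{B} makes sense on all unprojected sectors, and it is the product of the corresponding expressions for the atoms.

\section{The mirror map}

\subsection{A common bigrading}
For $h\in\Gmax_W$ and $g\in\Gmax_{W\tr}$, define
\begin{align*}
\sA(h,g)&=\text{the subspace of $\sH_h(W)$ on which $\Gmax_W$ acts by $\chi(g,\cdot)$},\\
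\sB(h,g)&=\text{the subspace of $\sH_g(W\tr)$ on which $\Gmax_{W\tr}$ acts by $\chi(\cdot,h)$}.
\end{align*}
Since $G$ and $G\tr$ are each other's annihilators,
\begin{equation}\label{bigrading}
\sA_{W,G}=\bigoplus_{(h,g)\in G\times G\tr}\sA(h,g),\qquad
\sB_{W\tr,G\tr}=\bigoplus_{(h,g)\in G\times G\tr}\sB(h,g).
\end{equation}
On either side, the piece $(h,g)$ is dual to the piece $(-h,-g)$ and orthogonal to all others. The next lemma is a character computation, carried out in the appendix.

\begin{lem}\label{dimension}
We have $\dim\sA(h,g)=\dim\sB(h,g)$. For an atom, $\dim\sA(0,0)\le2$.
\end{lem}

The space $\sB(h,0)\subseteq\sQ_{W\tr}$ is spanned by the monomials $\Y^{A\bv-\one}$ with $[\bv]=h$. In particular $1\in\sB(J,0)$. Pairing a monomial with $1$, we find that
\begin{equation}\label{select}
\tau(\Y^{A\bn-\two})=0\quad\text{unless $\bn\in\ZZ^N$ and $|\bn|=N$},
\end{equation}
where the second condition comes from \eqref{degree}.

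\subsection{Narrow sectors}
In this subsection and the next, $W$ is an atom. Put $c=\tau(\Y^{A\one-\two})$. The following lemma, also proved in the appendix, evaluates the residues not covered by \eqref{select}.

\begin{lem}\label{residue}
We have $c\ne0$. Let $\bn\in\ZZ^N$ satisfy $A\bn\ge\two$ entrywise. Then $|\bn|\ge N$. If $|\bn|=N$, then $\bn$ is obtained from $\one$ by changing some disjoint pairs $(n_j,n_{j+1})$ to $(0,2)$, and
\[
\tau(\Y^{A\bn-\two})=c\prod_{n_j=0}(-a_j).
\]
\end{lem}

For narrow $h$, the vector $A\bT(h)$ has positive integer entries. We may therefore define
\[
y_h=\Y^{A\bT(h)-\one}\in\sB(h,0).
\]
By \eqref{degree}, $\deg y_h=\deg e_h$. Also $y_J=1$ and $\br{y_h,y_{-h}}=c$.

\begin{lem}\label{narrow}
Let $h^1,\dots,h^k$ be narrow, with $k=3$ or $4$. With products taken in $\sA_{W,\Gmax_W}$,
\[
\tau(y_{h^1}\cdots y_{h^k})=c\br{e_{h^1}\star\dots\star e_{h^k},e_J}.
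\]
\end{lem}

\begin{proof}
Define $\bn$ by \eqref{n}. Then $y_{h^1}\cdots y_{h^k}=\Y^{A\bn-\two}$, so $A\bn\ge\two$. The product of the $e_{h^s}$ lies in the sector $[\bn]-J$ and has degree $|\bn|-2|\bq|$. By \eqref{select} and Axiom~\ref{ax:basic}, both sides vanish unless $\bn\in\ZZ^N$ and $|\bn|=N$.

In the remaining case Lemma~\ref{residue} describes $\bn$. The only non-zero cohomology groups in Axiom~\ref{ax:index} are the lines $H^0(L_j)$ and $H^1(L_{j+1})$ with $n_j=0$. For such $j$ we have $x_{j+1}=0$, so $\partial_{j+1}W(x)=x_j^{a_j}$. In suitable coordinates the Witten map is thus the product of the maps $z\mapsto\bar z^{a_j}$. Its degree is $\prod_{n_j=0}(-a_j)$, in agreement with Lemma~\ref{residue}.
\end{proof}

\subsection{Atomic polynomials}
Call $(h,g)$ \emph{pure} if each of $h$ and $g$ is zero or narrow. Put $U=\sA(0,0)$ and $U'=\sB(0,0)$. Whenever $h$ and $J-h$ are both narrow, set
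\[
u_h=e_h\star e_{J-h}\in U,\qquad u'_h=y_h\,y_{J-h}\in U'.
\]

\begin{proposition}\label{map}
There are isomorphisms $\varphi:\sA(h,g)\to\sB(h,g)$, for all pure $(h,g)$, such that
\[
\br{\varphi\alpha,\varphi\beta}=c\br{\alpha,\beta},\qquad \varphi(e_h)=y_h,\qquad\varphi(u_h)=u'_h .
\]
\end{proposition}

\begin{proof}
Corresponding pieces have equal dimensions by Lemma~\ref{dimension}. A narrow sector is a line with trivial action. So the pure pieces that can be non-zero are the lines $(h,0)$ with $h$ narrow, the lines $(0,g)$ with $g$ narrow, and $(0,0)$.

On $(h,0)$ put $\varphi(e_h)=y_h$. This multiplies the pairing by $c\neq0$, so it is bijective. The lines $(0,g)$ and $(0,-g)$ are dual. Choose $\varphi$ freely on one of them, and scale it on the other so that the pairing is multiplied by $c$. If $g=-g$, the scaling is done by taking a square root.

It remains to treat $U$ and $U'$. The space $U'$ is spanned by monomials $\Y^{A\bv-\one}$ with $\bv\in\ZZ^N$. Lemma~\ref{residue}, applied to $2\bv$, shows that such a monomial has degree at least $\hat c/2$, and is non-isotropic if equality holds. If its degree is larger, it is orthogonal to $U'$ and hence zero. Now $u_h$ and $u'_h$ have the same degree, and $U$ lies in degree $\hat c/2$. Thus for each $h$, either $u_h$ and $u'_h$ both vanish, or $u'_h$ is non-isotropic.

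Give $U$ the form $c\br{\ ,\ }$. By Lemma~\ref{narrow} with $k=4$, the families $(u_h)$ and $(u'_h)$ have the same Gram matrix. If all their members vanish, take any isometry $U\to U'$. Otherwise choose a non-isotropic $u'_{h_0}$ and send $u_{h_0}$ to it. The orthogonal complements of these two vectors are non-degenerate and have the same dimension, which is $0$ or $1$. In dimension $0$ we are done. In dimension $1$, let $t_h$ and $t'_h$ be the components of $u_h$ and $u'_h$ along unit vectors of the complements. Equality of the Gram matrices gives $t_ht_l=t'_ht'_l$ for all $h,l$. Hence $t'_h=\pm t_h$, with one sign for all $h$. Send the first unit vector to the second with that sign.
\end{proof}

\subsection{The general case}\label{general}
Now let $W=\sum_{i=1}^MW_i$ be a sum of atoms, and let $(W,G)$ have Property~\ref{P}. From here to the end of Section~\ref{pairing}, a subscript $i$ refers to the atom $W_i$. Each piece in \eqref{bigrading} is the tensor product of the pieces $(h_i,g_i)$ of the atoms.

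Let $(h,g)\in G\times G\tr$. If one of $\sA(h,g)$ and $\sB(h,g)$ is non-zero, then both are, by Lemma~\ref{dimension}. Property~\ref{P} then says that every $(h_i,g_i)$ is pure. So the maps of Proposition~\ref{map} define a linear isomorphism
\[
\varphi=\bigotimes_i\varphi_i:\ \sA_{W,G}\longrightarrow\sB_{W\tr,G\tr}.
\]
It preserves the unit and multiplies the pairing by $c=\prod_ic_i$.

\section{Algebra homomorphism}

We will prove that
\begin{equation}\label{three}
\br{\varphi\alpha^1,\varphi\alpha^2,\varphi\alpha^3}=c\br{\alpha^1,\alpha^2,\alpha^3}.
\end{equation}
The left side is $\br{\varphi\alpha^1\star\varphi\alpha^2,\varphi\alpha^3}$ and the right side is $\br{\varphi(\alpha^1\star\alpha^2),\varphi\alpha^3}$. So \eqref{three} implies that $\varphi$ is multiplicative.

\subsection{Changing groups}
The following fact was observed in \cite[\S4.1]{FJJS}. We derive it from the definition of the correlators.

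\begin{lem}\label{change}
Let $G$ and $H$ be admissible. Three elements of $\sA_{W,G}\cap\sA_{W,H}$ have the same correlator in both theories.
\end{lem}

\begin{proof}
We may assume that $\alpha^s$ lies in a sector $h^s\in G\cap H$, with $\sum_s h^s=J$. The stack of rigidified genus-zero $W$-curves with these three markings is zero-dimensional. Its virtual cycle \cite[\S4.1]{FJR} therefore assigns to each point $p$ a trilinear form $v_p$ on the three unprojected sectors. Changing the rigidifications by an element of $(\Gmax_W)^3$ changes $v_p$ by the corresponding action on its arguments.

By \cite[Definitions 4.1.6 and 4.2.1]{FJR}, the correlator for $G$ is obtained by pulling this cycle back to the rigidified stack for $G$, pushing forward to a point, and dividing by the degree. It is thus the average of $v_p(\alpha^1,\alpha^2,\alpha^3)$ over the points $p$ coming from $G$. These points form one $G^3$-orbit, because in genus zero the markings determine the unrigidified structure. Since the $\alpha^s$ are $G$-invariant, all terms of the average are equal. The same holds for $H$. A point coming from the admissible group $G\cap H$ therefore computes both correlators.
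\end{proof}

\subsection{Atomic polynomials}

\begin{lem}\label{atomic}
Let $W$ be an atom, and let $\alpha^s\in\sA(h^s,0)$, with each $h^s$ zero or narrow. Then \eqref{three} holds for the map of Proposition~\ref{map} and the correlator of $(W,\Gmax_W)$.
\end{lem}

\begin{proof}
By Axiom~\ref{ax:basic} and \eqref{select}, both sides vanish unless $h^1+h^2+h^3=J$. Assume this, so that the $h^s$ are not all zero. If none is zero, apply Lemma~\ref{narrow}. If exactly one is zero, we may take the insertions to be $e_h$, $e_{J-h}$ and $u\in U$. Then \eqref{three} reads $\br{u'_h,\varphi u}=c\br{u_h,u}$, which holds by Proposition~\ref{map}. If two are zero, the third insertion is a multiple of the unit, and \eqref{three} is the identity for pairings.
\end{proof}

\subsection{The general case}

\begin{proposition}\label{hom}
If $(W,G)$ has Property~\ref{P}, then the map $\varphi$ of \S\ref{general} satisfies \eqref{three}, and hence is an isomorphism of algebras.
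\end{proposition}

\begin{proof}
It suffices to consider non-zero tensors $\alpha^s=\bigotimes_i\alpha^s_i\in\sA(h^s,g^s)$ with $(h^s,g^s)\in G\times G\tr$. By Axiom~\ref{ax:inv} and \eqref{B}, both sides of \eqref{three} vanish unless $g^1+g^2+g^3=0$. Assume this, and let
\[
I_0=\{i: g^1_i=g^2_i=g^3_i=0\}.
\]

Take $i\notin I_0$. At least two of the $g^s_i$ are non-zero. Choose two such values of $s$, and let $t$ be the third. For the chosen values $g^s_i$ is narrow, so $h^s_i=0$. We claim that both sides of \eqref{three} vanish unless $h^t_i=J_i$. On the A-side this is Axiom~\ref{ax:basic}. On the B-side, the $i$th factor of \eqref{B} vanishes unless $g^t_i=0$ and $\varphi_i\alpha^t_i$ has a non-zero constant term. Since constants have bidegree $(J_i,0)$, the claim follows.

We may therefore assume that the complement of $I_0$ is partitioned into sets $I_1,I_2,I_3$ as follows: for $i\in I_t$ we have $\alpha^t_i=e_{J_i}$, and $h^s_i=0$ for $s\ne t$.

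Let $H$ be generated by $h^1,h^2,h^3$ and the groups $\Gmax_{W_i}$ with $i\in I_0$. Outside $I_0$, the element $h^t$ agrees with the grading element $J_{I_t}$ of $\sum_{i\in I_t}W_i$, extended by zero. Hence
\[
H=\prod_{i\in I_0}\Gmax_{W_i}\times\br{J_{I_1}}\times\br{J_{I_2}}\times\br{J_{I_3}},
\]
a product of admissible groups (empty $I_t$ are omitted). Each $\alpha^s$ is fixed by the first factor, because $g^s$ vanishes on $I_0$. It is fixed by $h^1,h^2,h^3$, because these lie in $G$. So $\alpha^s\in\sA_{W,H}$.

By Lemma~\ref{change} we may compute the correlator with the group $H$, and by Axiom~\ref{ax:sum} it then factors. On $I_t$ the $t$th insertion is the unit, so that factor is a pairing. Thus
\[
\br{\alpha^1,\alpha^2,\alpha^3}
=\prod_{i\in I_0}\br{\alpha^1_i,\alpha^2_i,\alpha^3_i}
\prod_{i\in I_1}\br{\alpha^2_i,\alpha^3_i}
\prod_{i\in I_2}\br{\alpha^1_i,\alpha^3_i}
\prod_{i\in I_3}\br{\alpha^1_i,\alpha^2_i}.
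\]
The same formula holds for the $\varphi\alpha^s$, because \eqref{B} factors over the atoms and $\varphi_i(e_{J_i})=1$. By Lemma~\ref{atomic} and Proposition~\ref{map}, applying $\varphi$ multiplies the $i$th factor by $c_i$. This proves \eqref{three}.
\end{proof}

\section{The Pairing}\label{pairing}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{hom}, $\varphi$ is an isomorphism of algebras, and it multiplies the pairing by $c\ne0$. If $\hat c\neq0$, choose $z\in\CC$ with $\exp(z\hat c)=1/c$. By Axiom~\ref{ax:basic}, the map
\[
\alpha\longmapsto\exp(z\deg\alpha)\,\varphi(\alpha)
\]
is still an isomorphism of algebras, and it preserves the pairing.

If $\hat c=0$, then every weight is $1/2$. So every atom is a square $X^2$, and $c=2^{-N}$. With the normalization of Remark~\ref{conventions}, $\varphi$ itself preserves the pairing.
\end{proof}

\section{Appendix: Two lemmas on loops and chains}

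\begin{proof}[Proof of Lemma~\ref{residue}]
Suppose $n_j\le0$ for some $j\in\{1,\dots,N\}$. From $a_jn_j+n_{j+1}\ge2$ we get
\[
n_j+n_{j+1}\ \ge\ 2-(a_j-1)n_j\ \ge\ 2,
\]
and the sum equals $2$ only if $(n_j,n_{j+1})=(0,2)$. In particular $n_{j+1}\ge2$. So $j$ is not the last index of a chain, and the pairs $\{j,j+1\}$ with $n_j\le0$ are disjoint. All entries outside these pairs are at least $1$. This proves $|\bn|\ge N$ and describes the case of equality.

Suppose $|\bn|=N$ and $(n_j,n_{j+1})=(0,2)$. The exponent of $Y_{j+1}$ in $\Y^{A\bn-\two}$ is at least $2a_{j+1}-2\ge a_{j+1}$. We may therefore apply the relation $\partial_jW\tr=0$, which by \eqref{atom} is
\[
Y_{j+1}^{a_{j+1}}=-a_jY_{j-1}Y_j^{a_j-1}.
\]
This adds column $j$ of $A$ to the exponent vector and subtracts column $j+1$. In other words, it changes the pair $(0,2)$ to $(1,1)$ and contributes a factor $-a_j$. Doing so for each pair gives the formula for $\tau$. Finally, if $c$ were zero, this formula and \eqref{select} would give $\tau=0$, which is false.
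\end{proof}

\begin{proof}[Proof of Lemma~\ref{dimension}]
Both dimensions are products over the atoms, so let $W$ be an atom. Call $S\subseteq\{1,\dots,N\}$ \emph{closed} if $A_{jl}=0$ whenever $j\in S$ and $l\notin S$. For a loop the closed sets are the empty and the full set. For a chain they are the final segments, including the empty one. Each $F(h)$ is closed, since $a_jh_j+h_{j+1}=0$. Below, $S$ always runs over closed sets, and $A_S$ is the principal submatrix on $S$, with $\det A_\emptyset=1$.

For closed $F$ we have
\begin{equation}\label{mu}
\mu_F:=\prod_{j\in F}\frac{1-q_j}{q_j}=\sum_{S\subseteq F}(-1)^{\#(F\setminus S)}\det A_S .
\end{equation}
Indeed, $1-q_{j+1}=a_jq_j$. For a loop and the full set, this gives $\mu_F=\prod_j a_j=\det A+(-1)^N$. For a chain and $F=\{l,\dots,N\}$, it gives $\mu_F+\mu_{F\setminus\{l\}}=\mu_{F\setminus\{l\}}/q_l=a_l\cdots a_N=\det A_F$, and \eqref{mu} follows by induction.

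Let $\gamma\in\Gmax_W$ multiply $X_j$ by $\lambda_j$. The partial derivatives of $W_{F(h)}$ form a regular sequence. By the Koszul resolution, the trace of $\gamma$ on $\sH_h(W)$ is
\[
\lim_{t\to1}\prod_{j\in F(h)}\frac{\lambda_j-t^{1-q_j}}{1-\lambda_jt^{q_j}}
=(-1)^{\#(F(h)\setminus F(\gamma))}\,\mu_{F(h)\cap F(\gamma)} .
\]
Let $\Gamma_S\le\Gmax_{W\tr}$ consist of the elements supported on $S$. As $S$ is closed, $\Gamma_S=(A_S\tr)^{-1}\ZZ^S/\ZZ^S$, and $g\tr\!A\gamma=g_S\tr A_S\gamma_S$ for $g\in\Gamma_S$. By orthogonality of characters, $\sum_{g\in\Gamma_S}\chi(g,\gamma)$ equals $\det A_S$ if $S\subseteq F(\gamma)$, and $0$ otherwise. So by \eqref{mu} the trace is
\[
\sum_{S\subseteq F(h)}(-1)^{\#(F(h)\setminus S)}\sum_{g\in\Gamma_S}\chi(g,\gamma).
\]
The coefficient of $\chi(g,\cdot)$ here is $\dim\sA(h,g)$. Writing $S^c$ for the complement of $S$, we conclude that $\dim\sA(h,g)$ is the absolute value of
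\[
\sum_{S\subseteq F(h),\ S^c\subseteq F(g)}(-1)^{\#S}.
\]
The set $S$ is closed for $A$ exactly when $S^c$ is closed for $A\tr$. The same formula for $W\tr$ therefore gives $\dim\sB(h,g)=\dim\sA(h,g)$. For $h=g=0$ the sum is $1+(-1)^N$ for a loop and $\sum_{l=0}^N(-1)^l$ for a chain, so $\dim\sA(0,0)\le2$.
\end{proof}

\end{document}
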